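\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\Jb}{{\overline{\mathcal J}}}
\newcommand{\Pth}{{\mathcal P}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\Rig}{{\rm Rig}}
\newcommand{\ev}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\title[Wall coordinates in the periodic box-ball system]
{Wall coordinates and inverse scattering \\ in the periodic box-ball system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kuniba, Takagi
and Takenouchi that rigged configurations, taken modulo slides, are
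action-angle variables for all the time evolutions $T_l$ of the periodic
box-ball system. The inverse scattering map is built from two operations
on the walls of a state, which Takagi introduced on the infinite lattice.
When a state is lifted to the function counting its walls, each operation
is compatible with the time evolution by a one-line identity, and a slide
becomes a renumbering of the walls.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The box-ball system \cite{TS} was placed on a ring in \cite{YT}. A state
is a cyclic word in the letters $0$ (empty box) and $1$ (ball). The time
evolution $T_l$ is performed by a carrier \cite{TM} that holds at most
$l$ balls and goes once around the ring. The following is an orbit of
$T_3$ on $12$ boxes, in which a soliton of length $3$ overtakes one of
length $1$:
\[
\begin{array}{cc}
t=0: & 1\;1\;1\;0\;0\;0\;1\;0\;0\;0\;0\;0\\
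t=1: & 0\;0\;0\;1\;1\;1\;0\;1\;0\;0\;0\;0\\
t=2: & 0\;0\;0\;0\;0\;0\;1\;0\;1\;1\;1\;0\\
t=3: & 1\;1\;0\;0\;0\;0\;0\;1\;0\;0\;0\;1\\
t=4: & 0\;0\;1\;1\;1\;0\;0\;0\;1\;0\;0\;0
\end{array}
\]
Kuniba, Takagi and Takenouchi \cite{KTT} solved the initial value problem
for every $T_l$. From the Kerov-Kirillov-Reshetikhin (KKR) bijection
\cite{KKR} they constructed a map $\Phi$ from each level set $\Pth(m)$ of
the energies to a set $\J(m)$ of quasi-periodic riggings modulo a group
of ``slides''. Their main theorem says that $\Phi$ is a well-defined
bijection under which $T_l$ adds $\min(j,l)$ to the riggings of the
strings of length $j$.

The purpose of this paper is to give a simpler proof of the whole of this
statement (Theorem \ref{th:main}). The proof in \cite{KTT} has four
parts. The dynamics on the half line is linearized by the invariance of
the KKR bijection under the combinatorial $R$ \cite{KSS}. The energies
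are computed by separating the solitons. The slides are matched with
rotations of highest paths through a system of inequalities. Finally, the
periodic dynamics is read off from the middle of a long path made of many
periods.

Several elementary approaches are known. The closest to ours is that of
Takagi \cite{T1}, for finitely many balls on the infinite lattice. He
describes a state by its \emph{walls}, the places where the letter
changes, and builds it from the riggings by two operations: inserting
pairs of coincident walls, and adding $i$ to the $i$th wall. He proves
that this agrees with the KKR bijection and linearizes $T_\infty$. The
construction is a form of the $10$-elimination of \cite{YYT}, run
backwards. Kakei, Nimmo, Tsujimoto and Willox \cite{KNTW} linearize
$T_l$ on the half line, also for finite $l$, by comparing $10$- and
$01$-eliminations. Another treatment of the half line, by seat numbers,
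is given in \cite{MSSS}. Such results can replace the first part of the
proof in \cite{KTT}, but they leave its periodic parts in place. On the
ring, Mada, Idzumi and Tokihiro \cite{MIT} solve the initial value
problem for $T_\infty$ below half filling, and indicate the changes
needed for finite $l$. Their coordinates are measured from a marked
largest soliton, and the time dependence is taken from \cite{YYT}.
Kirillov and Sakamoto \cite{KS} identify the elimination data with the
riggings.

We keep Takagi's two operations, but apply them directly to periodic
states, with the walls numbered by $\Z$. This amounts to lifting a state
$b$ to a weakly increasing function $N:\Z\to\Z$ with $b=N\bmod 2$. The
simplification comes from three observations.
\begin{enumerate}
\item Inserting pairs of walls adds an even-valued function to $N$, while
$T_l$ subtracts a function that depends only on $N\bmod 2$. So the two
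commute.
\item Adding $i$ to the $i$th wall turns the equation of motion for $T_l$
into the one for $T_{l+1}$, up to a unit translation.
\item Every generating slide renumbers the walls by two. So it does not
change the state.
\end{enumerate}
One induction then gives both the linear flow and the energies, and a
second gives the bijectivity. Finite capacity, solitons of equal length
and half filling need no separate arguments. We use no crystal theory, no
Yang-Baxter equation and no limit of large systems. From the KKR theory
we take only the definition of the algorithm, and no result of the cited
papers is assumed.

In Section \ref{sec:pbbs} we define the system and prove (1) and (2). In
Section \ref{sec:ism} we construct the inverse scattering map, prove (3)
and deduce the theorem. Section \ref{sec:sum} collects some consequences.
Appendix \ref{app:kkr} recalls the KKR algorithm and expresses it by
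walls. Appendix \ref{app:proof} uses this to identify our coordinates
with those of \cite{KTT}.

\section{Periodic box-ball system}\label{sec:pbbs}

\subsection{Time evolution and energy}

A \emph{path} of size $L\ge1$ is an $L$-periodic function
$b:\Z\to\{0,1\}$, also written as the word $b(1)\cdots b(L)$. A
\emph{carrier} of capacity $l\ge0$ for $b$ is an $L$-periodic function
$c:\Z\to\{0,\ldots,l\}$ such that
\begin{equation}\label{eq:carrier}
c(x)=\begin{cases}
\min(c(x-1)+1,\,l) & \text{if } b(x)=1,\\
\max(c(x-1)-1,\,0) & \text{if } b(x)=0.
\end{cases}
\end{equation}
Thus $c(x)$ is the load after the box $x$ has been passed.

\begin{lemma}\label{lem:carrier}
A carrier exists, and any two carriers differ by a constant.
\end{lemma}

\begin{proof}
Each step $c(x-1)\mapsto c(x)$ is a weakly increasing map of
$\{0,\ldots,l\}$ to itself that does not increase distances. The
composite of $L$ steps is weakly increasing, so it has a fixed point,
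which gives a carrier. If $c,c'$ are carriers with $c(0)\ge c'(0)$, then
$c-c'$ is nonnegative and weakly decreasing for $x\ge0$. Being periodic,
it is constant.
\end{proof}

We may therefore define the \emph{time evolution} and the \emph{energy}
by
\[
T_l(b)(x)=b(x)+c(x-1)-c(x),\qquad
E_l(b)=\#\{1\le x\le L\mid c(x)>c(x-1)\}.
\]
These are the definitions of \cite[Section 2.2]{KTT}, where our letters
$0,1$ are written $1,2$ and the load $c$ is the crystal element
$(l-c,c)$. The carrier drops as many balls as it picks up, so $T_l$
changes exactly $2E_l(b)$ letters per period. For $l=1$ we have $c=b$, so
$T_1(b)(x)=b(x-1)$.

The exchange $(b,c)\mapsto(1-b,l-c)$ preserves \eqref{eq:carrier}, whence
$T_l(1-b)=1-T_l(b)$. As in \cite{KTT}, it is thus enough to solve the
initial value problem for paths with at most $L/2$ balls per period.

\subsection{Wall sequences}

For integers $n\ge1$ and $P\ge0$, put
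\[
\W(n,P)=\{(y_i)_{i\in\Z}\mid y_i\in\Z,\ y_i\le y_{i+1},\ y_{i+n}=y_i+P
\text{ for all } i\}.
\]
We write $(y+d)_i=y_i+d$ and $(Sy)_i=y_{i+1}$. When $P>0$, the
\emph{counting function} of $y$ is
\[
N_y(x)=\max\{i\mid y_i<x\}\qquad(x\in\Z).
\]
The map $y\mapsto N_y$ is a bijection from $\W(n,P)$ onto the weakly
increasing functions $N:\Z\to\Z$ with $N(x+P)=N(x)+n$. Its inverse is
given by $y_i=\max\{x\mid N(x)<i\}$. Note that $N_{Sy}=N_y-1$, and that
$N_y(x+1)-N_y(x)$ is the multiplicity of $x$ in $y$. Hence the
multiplicities determine $y$ up to a power of $S$.

An element $y\in\W(2g,P)$ is called a \emph{wall sequence}. For $P>0$ it
defines a path of size $P$,
\[
b_y=N_y\bmod 2 .
\]
This path has the letter $i\bmod 2$ throughout the $i$th \emph{run}
$\{x\mid y_i<x\le y_{i+1}\}$, which may be empty. Its number of balls per
period is
\begin{equation}\label{eq:balls}
\sum_{i=1}^{g}(y_{2i}-y_{2i-1}).
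\end{equation}

We use two operations on $y\in\W(2g,P)$, which are periodic versions of
those in \cite[Section 4]{T1}.
\begin{itemize}
\item \emph{Stretching.} Define $\widehat y\in\W(2g,P+2g)$ by
$\widehat y_i=y_i+i$. This sequence is strictly increasing.
\item \emph{Insertion.} For $P>0$ and $K\in\W(n,P)$, define
$y*K\in\W(2g+2n,P)$ by $N_{y*K}=N_y+2N_K$. This inserts two walls at each
entry of $K$, and $b_{y*K}=b_y$.
\end{itemize}
Adding a constant $d$ to all the arguments of either operation adds $d$
to the result. The definitions also give
\begin{equation}\label{eq:renumber}
\widehat{S^2y}=S^2\widehat y-2,\qquad (S^2y)*K=y*(SK)=S^2(y*K).
\end{equation}

\subsection{Motion of walls}

For $y,y'\in\W(2g,P)$ and $l\ge0$, write $y\ev{l}y'$ if there are
integers $0\le r_i\le l$ with $r_{i+2g}=r_i$ such that
\begin{equation}\label{eq:motion}
y'_i=\min(y_i+r_i,\ y_{i+1}),\qquad r_i+r_{i+1}=l+y'_i-y_i
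\qquad(i\in\Z).
\end{equation}
The case $P=0$ is allowed here. The next lemma says that
\eqref{eq:motion} is the carrier rule applied one run at a time, as in
the Toda descriptions of the system \cite{M,T2}.

\begin{lemma}\label{lem:motion}
Let $P>0$. Then $y\ev{l}y'$ if and only if
\begin{equation}\label{eq:lift}
N_{y'}=N_y-|T_l(b_y)-b_y| .
\end{equation}
In that case $b_{y'}=T_l(b_y)$, and the total displacement
$\sum_{i=1}^{2g}(y'_i-y_i)$ equals $2E_l(b_y)$.
\end{lemma}

\begin{proof}
Given a carrier $c$ for $b_y$, let $r_i=c(y_i)$ for even $i$ and
$r_i=l-c(y_i)$ for odd $i$. This is the number of letters that the
carrier is able to change when it enters the $i$th run. It changes the
first $f_i=\min(r_i,\,y_{i+1}-y_i)$ letters of that run and no others,
and then $r_{i+1}=l-(r_i-f_i)$. This is true for an empty run as well. So
\eqref{eq:motion} holds with $y'_i=y_i+f_i$, and $y'\in\W(2g,P)$ because
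$y_i\le y'_i\le y_{i+1}$. Every solution $(r,y')$ arises in this way:
start at $y_0$ with the load $r_0$, and note that the load at
$y_{2g}=y_0+P$ is $r_{2g}=r_0$.

If $x$ lies in the $i$th run, then $y'_{i-1}<x\le y'_{i+1}$. Hence
$N_{y'}(x)=i-1$ if $x\le y'_i$, that is, if the letter at $x$ is changed,
and $N_{y'}(x)=i$ otherwise. This proves that $y\ev{l}y'$ implies
\eqref{eq:lift}. The converse follows because a carrier exists and
\eqref{eq:lift} determines $y'$. Finally, \eqref{eq:lift} modulo $2$
reads $b_{y'}=T_l(b_y)$, and $f_1+\cdots+f_{2g}$ counts the letters
changed in one period.
\end{proof}

The following lemma contains all the dynamics that we need. For its
counterparts without periodicity, see \cite{T1,KNTW}.

\begin{lemma}\label{lem:key}
Let $y,y'\in\W(2g,P)$.
\begin{enumerate}
\item[(a)] If $l=0$, or if $y_{2i-1}=y_{2i}$ for all $i$, then $y\ev{l}y$.
\item[(b)] If $y\ev{l}y'$, then $\widehat y\ev{l+1}\widehat{y'}+1$.
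\item[(c)] If $y\ev{l}y'$, $P>0$ and $K\in\W(n,P)$, then $y*K\ev{l}y'*K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $r_i=0$ for even $i$ and $r_i=l$ for odd $i$.

(b) The equations \eqref{eq:motion} are invariant under
\[
(y_i,\ y'_i,\ r_i,\ l)\longmapsto(y_i+i,\ y'_i+i+1,\ r_i+1,\ l+1).
\]

(c) Add $2N_K$ to both sides of \eqref{eq:lift} and use $b_{y*K}=b_y$.
\end{proof}

\section{Inverse scattering method}\label{sec:ism}

\subsection{Action and angle variables}

We recall the objects defined in \cite[Section 3]{KTT}. Fix $L$. Let $\M$
be the set of sequences $m=(m_j)_{j\ge1}$ of nonnegative integers with
$\sum_j jm_j\le L/2$. For $m\in\M$, the \emph{level set} $\Pth(m)$
consists of the paths $b$ of size $L$ that have at most $L/2$ balls and
satisfy
\[
E_l(b)=\sum_{k\ge1}\min(l,k)\,m_k\qquad\text{for all } l\ge1.
\]
These equations give $m_j=2E_j(b)-E_{j-1}(b)-E_{j+1}(b)$, where $E_0=0$,
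so the level sets are disjoint. The set $\Pth(0)$ contains only the path
without balls, and its set of angle variables is a point. There is
nothing to prove for it, and we assume $m\ne0$ from now on.

Put $H=\{j\mid m_j>0\}$, $s=\max H$ and $m_0=0$. For $j\ge0$ let
\begin{equation}\label{eq:vacancy}
p_j=L-2\sum_{k}\min(j,k)\,m_k,\qquad g_j=\sum_{k\ge j}m_k .
\end{equation}
The \emph{vacancy numbers} $p_j$ satisfy $p_j=p_{j+1}+2g_{j+1}$, so
$L=p_0>p_1>\cdots>p_s\ge0$. Set
\[
\Jb(m)=\prod_{j\in H}\W(m_j,p_j).
\]
The components of $J=(J^{(j)})_{j\in H}\in\Jb(m)$ are called
\emph{blocks}, and $J+d$ is obtained by adding $d$ to each of them. The
\emph{slides} $\sigma_k$ $(k\in H)$ and the time evolutions $T_l$
$(l\ge1)$ act on $\Jb(m)$ by
\begin{equation}\label{eq:slide}
(\sigma_kJ)^{(j)}=S^{\delta_{jk}}J^{(j)}+2\min(j,k),\qquad
(T_lJ)^{(j)}=J^{(j)}+\min(j,l).
\end{equation}
These bijections commute with one another. We write $J\simeq J'$ if $J$
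and $J'$ lie in the same orbit of the group generated by the $\sigma_k$.
The set of \emph{angle variables} is $\J(m)=\Jb(m)/{\simeq}$, and $[J]$
denotes the class of $J$. Each $T_l$ acts on $\J(m)$.

\subsection{Inverse scattering transform}

To $J\in\Jb(m)$ we attach a \emph{chain} of wall sequences
$y^j=y^j(J)\in\W(2g_j,p_j)$, for $j=s,s-1,\ldots,0$, by
\begin{equation}\label{eq:chain}
y^s_{2i-1}=y^s_{2i}=J^{(s)}_i,\qquad
y^j=\widehat{y^{j+1}}*J^{(j)}\quad(0\le j<s).
\end{equation}
The insertion makes sense because $p_j>0$ for $j<s$. Here and below it is
to be omitted when $j\notin H$, in particular when $j=0$. We define a
path of size $L$ by
\[
\Theta(J)=b_{y^0}.
\]
The sequence $y^j$ depends only on the blocks $J^{(k)}$ with $k\ge j$,
and adding $d$ to all these blocks adds $d$ to $y^j$. In particular
\begin{equation}\label{eq:translate}
\Theta(J+d)=T_1^d(\Theta(J)).
\end{equation}

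\begin{proposition}\label{pr:flow}
For $J\in\Jb(m)$, the path $\Theta(J)$ belongs to $\Pth(m)$, and
$T_l(\Theta(J))=\Theta(T_lJ)$ for all $l\ge1$.
\end{proposition}

\begin{proof}
Let $(y^j)$ and $(u^j)$ be the chains of $J$ and $T_lJ$, and put
$k=\min(l,s)$. We show by descending induction that
\begin{equation}\label{eq:claim}
y^j\ev{l-j}u^j-j\qquad(0\le j\le k).
\end{equation}
The map $T_l$ adds $k$ to every block $J^{(i)}$ with $i\ge k$, so
$u^k-k=y^k$. Since $k=l$ or $k=s$, the case $j=k$ is Lemma
\ref{lem:key}(a). Now let $j<k$. Parts (b) and (c) of the same lemma turn
\eqref{eq:claim} for $j+1$ into
\[
y^j\ev{l-j}\bigl(\widehat{u^{j+1}}-j\bigr)*J^{(j)}
=\Bigl(\widehat{u^{j+1}}*(J^{(j)}+j)\Bigr)-j=u^j-j .
\]
This proves \eqref{eq:claim}. By Lemma \ref{lem:motion}, the case $j=0$
gives $T_l(\Theta(J))=\Theta(T_lJ)$.

The total displacement in \eqref{eq:claim} is zero for $j=k$. In the step
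from $j+1$ to $j$, part (b) raises it by $2g_{j+1}$. Part (c) preserves
it, since by Lemma \ref{lem:motion} it depends only on the path and the
capacity. Therefore
\[
E_l(\Theta(J))=g_1+\cdots+g_k=\sum_j\min(l,j)\,m_j .
\]
Likewise the sum \eqref{eq:balls} is zero for $y^s$, grows by $g_{j+1}$
when $y^{j+1}$ is stretched, and is preserved by insertion. So
$\Theta(J)$ has $g_1+\cdots+g_s=\sum_jjm_j\le L/2$ balls.
\end{proof}

\begin{proposition}\label{pr:slide}
For $J,J'\in\Jb(m)$, one has $\Theta(J)=\Theta(J')$ if and only if
$J\simeq J'$.
\end{proposition}

\begin{proof}
Let $k\in H$. By \eqref{eq:slide}, \eqref{eq:chain} and
\eqref{eq:renumber}, the equality $y^j(\sigma_kJ)=S^2y^j(J)+2j$ holds for
$j=k$. It passes from $j+1$ to $j$ whenever $j<k$, because
\eqref{eq:renumber} gives
\[
y^j(\sigma_kJ)=\bigl(S^2\widehat{y^{j+1}}+2j\bigr)*(J^{(j)}+2j)
=S^2y^j+2j .
\]
Thus
\begin{equation}\label{eq:slidewall}
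y^0(\sigma_kJ)=S^2y^0(J)\qquad\text{for every } k\in H .
\end{equation}
As $N_{S^2y}=N_y-2$, the slides do not change $\Theta(J)$.

Conversely, suppose that $\Theta(J)=\Theta(J')=b$. The sequences $y^0(J)$
and $y^0(J')$ are strictly increasing. So each of them lists the $x$ with
$b(x)\ne b(x+1)$, the odd indices going to those with $b(x)=0$. Hence
they differ by a power of $S^2$, and by \eqref{eq:slidewall} there is
$K\simeq J'$ with $y^0(K)=y^0(J)$.

If $K\ne J$, let $j\in H$ be the least index with $K^{(j)}\ne J^{(j)}$.
In \eqref{eq:chain}, $y^{i+1}$ can be recovered from $y^i$ and $J^{(i)}$.
Therefore $y^j(K)=y^j(J)$, and this forces $j<s$. A stretched sequence
has no repeated entries, so the multiplicity of any $x$ in $J^{(j)}$ is
half its multiplicity in $y^j(J)$, rounded down. The same holds for $K$.
Hence $J^{(j)}=S^aK^{(j)}$ for some $a\in\Z$.

Replace $K$ by $(\sigma_j\sigma_s^{-1})^aK$. By \eqref{eq:slidewall} this
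preserves $y^0(K)$. By \eqref{eq:slide} it preserves the blocks $K^{(i)}$
with $i<j$ and turns $K^{(j)}$ into $J^{(j)}$. After finitely many such
replacements we reach $K=J$.
\end{proof}

\subsection{Direct scattering transform}

A path is \emph{highest} if no prefix of the word $b(1)\cdots b(L)$
contains more $1$'s than $0$'s. Every path $b$ with at most $L/2$ balls
has the form $T_1^d(b_+)$ with $b_+$ highest. Indeed, the function
$h(x)=\sum_{i=1}^x(1-2b(i))$ satisfies $h(x+L)\ge h(x)$, so it attains
its minimum over $x\ge0$ at some $d$. Then $b_+(x)=b(x+d)$ is highest.

For a multiset $A=\{a_1\le\cdots\le a_n\}$ of integers in $[0,P]$, with
$n\ge1$, let $\iota_P(A)\in\W(n,P)$ be the sequence whose $i$th entry is
$a_i$ for $1\le i\le n$. Let $\Rig(m)$ be the set of families
$J=(J^{(j)})_{j\in H}$ in which $J^{(j)}$ is a multiset of $m_j$ integers
in $[0,p_j]$. For such a family put
$\iota(J)=(\iota_{p_j}(J^{(j)}))_{j\in H}\in\Jb(m)$.

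The KKR algorithm, recalled in Appendix \ref{app:kkr}, assigns a rigged
configuration $\phi(b_+)=(m,J)$ to a highest path $b_+$. The direct
scattering transform of \cite{KTT} is the rule
\begin{equation}\label{eq:Phi}
\Phi(b)=[\iota(J)+d],\qquad\text{where } b=T_1^d(b_+)
\text{ and } \phi(b_+)=(m,J).
\end{equation}
The next proposition links it with $\Theta$, and is proved in Appendix
\ref{app:proof}.

\begin{proposition}\label{pr:kkr}
Let $b_+$ be a highest path containing a ball, and let
$\phi(b_+)=(m,J)$. Then $m\in\M\setminus\{0\}$, $J\in\Rig(m)$ and
$\Theta(\iota(J))=b_+$.
\end{proposition}

\subsection{Solution of initial value problem}

We can now prove Theorems 3.11 and 3.12 of \cite{KTT}, together with the
facts needed to make sense of them.

\begin{theorem}\label{th:main}
The sets $\Pth(m)$, $m\in\M$, partition the paths of size $L$ with at
most $L/2$ balls. If $b=T_1^d(b_+)\in\Pth(m)$ with $b_+$ highest, then
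the configuration of $\phi(b_+)$ is $m$, and the class \eqref{eq:Phi}
does not depend on the choice of $(d,b_+)$. The map
$\Phi:\Pth(m)\to\J(m)$ is a bijection. For every $l\ge1$, the time
evolution $T_l$ preserves $\Pth(m)$, and the diagram
\[
\begin{CD}
\Pth(m) @>{\Phi}>> \J(m)\\
@V{T_l}VV @VV{T_l}V\\
\Pth(m) @>{\Phi}>> \J(m)
\end{CD}
\]
commutes.
\end{theorem}

\begin{proof}
Let $b$ have at least one and at most $L/2$ balls. Take any expression
$b=T_1^d(b_+)$ with $b_+$ highest, and let $\phi(b_+)=(m',J)$.
Proposition \ref{pr:kkr}, \eqref{eq:translate} and Proposition
\ref{pr:flow} give
\begin{equation}\label{eq:inverse}
b=\Theta(\iota(J)+d)\in\Pth(m').
\end{equation}
The level sets are disjoint, so they form a partition, and $m'=m$
whenever $b\in\Pth(m)$.

It follows that $\Theta:\Jb(m)\to\Pth(m)$ is onto. By Proposition
\ref{pr:slide} it induces a bijection $\J(m)\to\Pth(m)$. By
\eqref{eq:inverse}, the class $[\iota(J)+d]$ is the preimage of $b$ under
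this bijection, whichever $(d,b_+)$ was chosen. Thus $\Phi$ is well
defined and is the inverse bijection. The assertions about $T_l$ follow
from Proposition \ref{pr:flow}.
\end{proof}

\begin{example}
Take the first path of \cite[Example A.1]{KTT}. Here $L=19$,
$m=(2,2,1)$, $(p_1,p_2,p_3)=(9,3,1)$, and the riggings are
$J^{(1)}=\{4,8\}$, $J^{(2)}=\{0,1\}$, $J^{(3)}=\{1\}$. The table shows
the entries $1,\ldots,2g_j$ of the chains of $\iota(J)$ and
$T_2\iota(J)$, and the resulting paths.
\[
\begin{array}{c|l|l}
 & \iota(J) & T_2\iota(J)\\ \hline
y^3 & 1,1 & 3,3\\
y^2 & 0,0,1,1,2,3 & 2,2,3,3,4,5\\
y^1 & 1,2,4,4,4,5,7,8,8,9 & 3,4,5,5,6,7,9,9,9,11\\
y^0 & 2,4,7,8,9,11,14,16,17,19 & 4,6,8,9,11,13,16,17,18,21\\ \hline
\Theta & 0011000101100011011 & 1100110010011000101
\end{array}
\]
The carrier of capacity $2$ with $c(0)=2$ does send the left path to the
right one. The total displacement in the row $y^0$ is $16=2E_2$.
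\end{example}

\section{Summary}\label{sec:sum}

The inverse of the scattering map of \cite{KTT} is the recursion
\eqref{eq:chain}. A string of length $j$ has velocity $\min(j,l)$ because
its rigging undergoes $j$ stretchings, and each of the last $l$
stretchings in the chain contributes a unit translation (Lemma
\ref{lem:key}). The slides express the freedom in numbering periodic
sequences (Proposition \ref{pr:slide}). Since $\Theta$ accepts any
representative of an angle variable, the solution
$T_l^t(b)=\Theta(T_l^t(\iota(J)+d))$ is obtained without first sliding
the riggings back into $\Rig(m)$. The commutativity of the $T_l$ and the
conservation of the $E_l$ were not used, and both follow from Theorem
\ref{th:main}.

\appendix

\section{KKR bijection}\label{app:kkr}

A \emph{string} is a pair $(j,\alpha)$ of a length $j\ge1$ and a rigging
$\alpha\in\Z$. We record a finite multiset of strings as $(m,J)$, where
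$m_j$ is the number of strings of length $j$ and $J^{(j)}$ is the
multiset of their riggings. The KKR map $\phi$ (\cite{KKR}, in the
convention of \cite[Appendix A]{KTT}) is defined on finite words by
induction on the length. The empty word has no strings. Suppose that $w$
has length $n$ and $\phi(w)=(m,J)$. Define $p_j$ and $g_j$ by
\eqref{eq:vacancy} with $n$ in place of $L$, and call a string
$(j,\alpha)$ \emph{singular} if $\alpha=p_j$.
\begin{itemize}
\item $\phi(w0)=\phi(w)$.
\item To obtain $\phi(w1)$, remove a longest singular string $(k,p_k)$
and add the string $(k+1,\,p_{k+1}-1)$. If no string is singular, take
$k=0$ and remove nothing.
\end{itemize}
The new rigging $p_{k+1}-1$ is the $(k+1)$th vacancy number of the word
$w1$, so the new string is singular. The number of balls in $w$ is
$\sum_jjm_j$.

For a finite set $Z=\{z_1<z_2<\cdots\}$ of integers, let $\partial Z$ be
the multiset $\{z_i-i\}_i$. The symbol $\uplus$ denotes the union of
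multisets, with multiplicities added. The following description of $\phi$
is due to Takagi \cite[Section 9]{T1}. We prove it by induction on the
length, as is done for the $10$-elimination in \cite{KS}.

\begin{lemma}\label{lem:finite}
Let $w=w(1)\cdots w(n)$ and $\phi(w)=(m,J)$. Put $w(x)=0$ for all other
$x\in\Z$, and $Z_0=\{x\mid w(x)\ne w(x+1)\}$. Then there are finite sets
$Z_1,Z_2,\ldots\subset\Z$, all but finitely many of them empty, such that
\begin{equation}\label{eq:finite}
\partial Z_{j-1}=Z_j\uplus J^{(j)}\uplus J^{(j)}\qquad(j\ge1).
\end{equation}
Moreover $|Z_{j-1}|=2g_j$, and no element of $Z_j$ or $J^{(j)}$ exceeds
$p_j$.
\end{lemma}

\begin{proof}
We first draw consequences from the existence of such sets. Counting
elements in \eqref{eq:finite} gives $|Z_{j-1}|=2g_j=p_{j-1}-p_j$. Put
$e_j=p_j-\max Z_j$, with $\max\emptyset=-\infty$. Then $e_0\ge0$, and
comparing the largest elements in \eqref{eq:finite} gives
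\begin{equation}\label{eq:gap}
e_{j-1}=\min\bigl(e_j,\ p_j-\max J^{(j)}\bigr)\qquad(j\ge1).
\end{equation}
So $0\le e_0\le e_1\le\cdots$, and the last assertion of the lemma
follows. Let $k\ge0$ be the least index with $e_k>0$. By \eqref{eq:gap},
no string longer than $k$ is singular, and if $k\ge1$ then some string of
length $k$ is singular. Thus $k$ is the index used to define $\phi(w1)$.

We now prove existence by induction on $n$. For the empty word all the
sets are empty, and appending $0$ changes nothing. On appending $1$,
modify the sets as follows:
\begin{itemize}
\item for $j<k$, raise the largest element $p_j$ of $Z_j$ to $p_j+1$;
\item adjoin $p_k$ and $p_k+1$ to $Z_k$, all of whose elements are less
than $p_k$;
\item for $j>k$, keep $Z_j$.
\end{itemize}
This gives the correct $Z_0$ for $w1$, since $p_0=n$, and $k\ge1$ exactly
when $w(n)=1$. For $1\le j\le k$, each side of \eqref{eq:finite} has one
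copy of $p_j$ replaced by $p_j+1$; for $j=k$ this takes into account the
removal of the string $(k,p_k)$. For $j=k+1$, each side gains two copies
of $p_k-|Z_k|-1=p_{k+1}-1$. For $j>k+1$ nothing changes.
\end{proof}

\section{Proof of Proposition \ref{pr:kkr}}\label{app:proof}

Apply Lemma \ref{lem:finite} to the word $w=b_+(1)\cdots b_+(L)$. Its
number of balls $\sum_jjm_j$ is positive and at most $L/2$, so
$m\in\M\setminus\{0\}$. Every rigging was created as a vacancy number of
some prefix of $w$. Such a number is at least the excess of $0$'s over
$1$'s in that prefix, so it is nonnegative. By descending induction in
\eqref{eq:finite}, the elements of every $Z_j$ are nonnegative too. Hence
$Z_j$ and $J^{(j)}$ lie in $[0,p_j]$. In particular $J\in\Rig(m)$.

It remains to extend \eqref{eq:finite} periodically. Let $A$ be a
multiset of $n\ge1$ integers in $[0,P]$, where $P>0$. The $0$th entry of
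$\iota_P(A)$ is at most $0$, and the $(n+1)$th is at least $P$. Therefore
\begin{equation}\label{eq:count}
N_{\iota_P(A)}(x)=\#\{a\in A\mid a<x\}\qquad(1\le x\le P).
\end{equation}
The right side is additive in $A$, as is the increment $n$ over a period.
So for nonempty multisets $A$ and $K$ in $[0,P]$, with $|A|$ even,
\begin{equation}\label{eq:union}
\iota_P(A\uplus K\uplus K)=\iota_P(A)*\iota_P(K).
\end{equation}

Let $(y^j)$ be the chain of $\iota(J)$. We claim that
\[
y^j=\iota_{p_j}(\partial Z_{j-1}),\qquad
\widehat{y^j}=\iota_{p_{j-1}}(Z_{j-1})\qquad(1\le j\le s).
\]
The first equality holds for $j=s$ by \eqref{eq:finite}, since
$Z_s=\emptyset$. For each $j$ the first equality implies the second,
whose two sides then lie in $\W(2g_j,p_{j-1})$ and agree at the indices
$1,\ldots,2g_j$. For $j\ge2$, the second equality implies the first one
for $j-1$, by \eqref{eq:chain}, \eqref{eq:finite} and \eqref{eq:union}.
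This proves the claim.

In particular $y^0=\widehat{y^1}=\iota_L(Z_0)$. By \eqref{eq:count}, for
$1\le x\le L$ the letter $\Theta(\iota(J))(x)$ is the parity of the
number of changes in the sequence $0,w(1),\ldots,w(x)$. This parity is
$w(x)$, so $\Theta(\iota(J))=b_+$. \qed

\end{document}
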